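\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{microtype}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dsc}{\Delta_{\mathrm{sc}}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A linear bound on the scalar gap for free bosonic CFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scalar gap $\Dsc$ of Narain CFTs, the least scaling dimension of a nonvacuum current-algebra primary of spin zero. The sharp spectral gap bounds of Chu and Jung at $c=2,3$ are bounds on this quantity, and Mehra's extension of them to arbitrary central charge grows like $c^2$. We prove that every Narain CFT satisfies $\Dsc<c$, and that $\Dsc<0.48\,c$ once $c$ is large. Linear growth is best possible, so this determines the order of the largest scalar gap. The proofs apply the Frankl--Wilson polynomial method to spins modulo a prime power. They also give exponentially many scalars of dimension below $c$, and a linear bound for unequal left and right central charges.
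\end{abstract}

\section{Introduction}

A CFT of $c$ compact free bosons is specified by a \emph{Narain lattice}: a lattice $\Lambda\subset\R^{c,c}=\R^c\oplus\R^c$ that is even and self-dual for the form
\[
    \langle (x,y),(x',y')\rangle=x\cdot x'-y\cdot y'.
\]
Such a lattice has Euclidean covolume one. Its vectors $v=(x,y)$ label the primaries of the $U(1)^c_L\times U(1)^c_R$ current algebra, with scaling dimension and spin
\[
    \Delta(v)=\frac{|x|^2+|y|^2}{2},
    \qquad
    s(v)=\frac{|x|^2-|y|^2}{2}\in\Z .
\]
The \emph{spectral gap} and the \emph{scalar gap} are
\[
    \Delta_1(\Lambda)=\min_{v\in\Lambda\smallsetminus\{0\}}\Delta(v),
    \qquad
    \Dsc(\Lambda)=\min_{\substack{v\in\Lambda\smallsetminus\{0\}\\ s(v)=0}}\Delta(v).
\]
Following~\cite{Mehra}, we write $M(c)$ and $S(c)$ for their suprema over all Narain lattices in $\R^{c,c}$.

Since $\Delta_1\le\Dsc$, an upper bound on the scalar gap is the stronger kind of statement: it produces a light state and also fixes its spin. The inequality $\Delta\ge|s|$ shows that the two gaps agree whenever $\Delta_1<1$. The sharp bounds of Chu and Jung~\cite[Theorems~1 and~2]{ChuJung} therefore say that
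\[
    S(2)=M(2)=\frac23,\qquad S(3)=M(3)=\frac34,
\]
and their proofs do proceed by finding a short vector of spin zero.

In this paper, we find such a vector at every central charge, with a bound of the optimal order in $c$:

\medskip
\begin{theorem}\label{thm:all}
    Let $q$ be a prime power with $2c/7\le q\le c$. Then every Narain lattice $\Lambda\subset\R^{c,c}$ satisfies $\Dsc(\Lambda)<2q$. Moreover, $\Dsc(\Lambda)<c$ for every $c\ge1$.
\end{theorem}
\medskip
\begin{theorem}\label{thm:large}
    For all sufficiently large $c$, every Narain lattice $\Lambda\subset\R^{c,c}$ satisfies $\Dsc(\Lambda)<0.48\,c$. Consequently,
    \[
        \frac1{2\pi e}\le\liminf_{c\to\infty}\frac{S(c)}c\le\limsup_{c\to\infty}\frac{S(c)}c\le0.48 .
    \]
\end{theorem}
\medskip

The lower bound in Theorem~\ref{thm:large} is due to Afkhami-Jeddi, Cohn, Hartman, and Tajdini~\cite{ACHT}, who obtained $M(c)\ge c/(2\pi e)+o(c)$ by averaging over the moduli space. Our contribution is the upper bound.

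The closest earlier result is that of Mehra~\cite[Theorem~7.2]{Mehra}. By an exchange argument for maximal isotropic sublattices, Mehra proved
\begin{equation}\label{eq:mehra}
    S(c)\le\tfrac12(\gamma_c')^2,
\end{equation}
where the Berg\'e--Martinet constant $\gamma'_c$ is the largest product of the shortest lengths of a rank-$c$ Euclidean lattice and its dual. This inequality contains the two bounds of Chu and Jung. It also gives $S(5)=M(5)=1$ and the values $S(6)=4/3$, $S(7)=3/2$, and $S(8)=2$. Its right-hand side, however, has order $c^2$. Theorems~\ref{thm:all} and~\ref{thm:large} improve it by a factor of order $c$, and show that it is an equality for only finitely many $c$. In the geometry of numbers, $2\Dsc$ is the isotropic Hermite invariant introduced by Bavard~\cite{Bavard}, who studied it in Lorentzian signature.

The scalar gap has also been studied through the modular bootstrap. Benjamin and Chang~\cite{BC} derived a crossing equation that involves only scalar primaries. Their numerical bound with four derivatives is fitted by $c^2/(4\pi^2)$ at large $c$~\cite[Eq.~(3.41)]{BC}. Their computations at higher order reach $c=27$, which they found insufficient for a reliable extrapolation~\cite[Section~3.4]{BC}. To our knowledge, no linear upper bound on $S(c)$ was previously available.

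Our results have two limitations. First, the constants are not claimed to be sharp, and~\eqref{eq:mehra} remains stronger at small central charge. Second, we do not lower the best upper bounds on the unrestricted gap $M(c)$, and we do not determine $M(6)$, $M(7)$, or $M(8)$. Sphere packing gives $M(c)\le(1+o(1))c/\pi^2$~\cite{OpenAI}, a constant that has since been improved in~\cite{Beyond}. Packing bounds give no control over the spin of the light state, and so they do not bound $S(c)$.

Our approach replaces the equation $s(v)=0$ by the congruence $s(v)\equiv0\pmod q$ for a prime power $q$. A set of lattice vectors in which no nonzero difference satisfies this congruence has at most $\binom{2c+q}{q-1}$ elements. This is the polynomial method of Frankl and Wilson~\cite{FW}; for prime $q$, it is a form of the bound of Blokhuis and Moorhouse on partial ovoids in finite orthogonal spaces~\cite{BM}. We apply it to the lattice points in a product of two balls, one left-moving and one right-moving, chosen so that all differences have $|s|<q$. The congruence then forces the spin to vanish. The observation that makes the argument work is that the volume of this product exceeds the binomial coefficient when $q/c$ lies in a suitable interval, so Blichfeldt's averaging principle~\cite{Blichfeldt} supplies enough lattice points. For Theorem~\ref{thm:large} we enlarge the two balls slightly, and use the polynomial bound a second time to show that the new, longer differences are negligible.

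Section~\ref{sec:mod} proves the counting inequality for spins modulo $q$. Theorem~\ref{thm:all} is proved in Section~\ref{sec:all} and Theorem~\ref{thm:large} in Section~\ref{sec:large}. Section~\ref{sec:comparison} compares the bounds with~\eqref{eq:mehra} and treats unequal central charges.

\section{Narain lattice modulo a prime power}\label{sec:mod}

This section uses neither self-duality nor the equality of the two central charges. Let $\Lambda$ be a full-rank even lattice in $\R^{c_L,c_R}=\R^{c_L}\oplus\R^{c_R}$, of Euclidean covolume $\delta$, and define $\Delta$, $s$, and $\Dsc$ as above. Put $n=c_L+c_R$. For a prime power $q=p^k$ with $k\ge1$, set
\[
    D=D(n,q)=\binom{n+q}{q-1}.
\]
We write $B_m(r)$ for the open ball of radius $r$ centered at the origin of $\R^m$.

\begin{lemma}\label{lem:poly}
Let $X\subset\Lambda$ be a finite set such that $q\nmid s(u-v)$ for all distinct $u,v\in X$. Then $|X|\le D$.
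\end{lemma}

\begin{proof}
As in~\cite{FW}, consider the polynomial
\[
    F(t)=\binom{t-1}{q-1}=\frac{(t-1)(t-2)\cdots(t-q+1)}{(q-1)!}.
\]
It has degree $q-1$, takes integer values on $\Z$, and satisfies $F(0)=(-1)^{q-1}$. For every $t\in\Z$ we have $tF(t)=q\binom tq\in q\Z$. Hence $p\mid F(t)$ whenever $q\nmid t$. The integer matrix
\[
    A=\bigl(F(s(u-v))\bigr)_{u,v\in X}
\]
is therefore congruent to $\pm I$ modulo $p$. In particular $\det A\ne0$, and $A$ has rank $|X|$ over $\R$.

Let $v_1,\dots,v_n$ be the coordinates of $v$. For fixed $u$, the expression
\[
    s(u-v)=s(u)-\langle u,v\rangle+s(v)
\]
is an affine function of the $n+1$ quantities $v_1,\dots,v_n,s(v)$. Thus each row of $A$, viewed as a function of $v$, is a linear combination of the monomials of degree at most $q-1$ in these quantities. There are $\binom{n+q}{q-1}$ such monomials, so $A$ has rank at most $D$.
\end{proof}

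We next average this bound over the translates of a region.

\begin{lemma}\label{lem:average}
For every bounded measurable set $K\subset\R^n$,
\[
    \sum_{\substack{v\in\Lambda\\ q\mid s(v)}}\vol\bigl(K\cap(K+v)\bigr)\ge\frac{\vol(K)^2}{\delta D}.
\]
\end{lemma}

\begin{proof}
For a finite set $X\subset\Lambda$, let $P(X)$ be the number of ordered pairs $(u,u')\in X^2$ with $q\mid s(u-u')$, including those with $u=u'$. Join two distinct elements of $X$ by an edge when they form such a pair. If there are $E$ edges, then $P(X)=|X|+2E$. By Tur\'an's theorem, a graph with $N\ge1$ vertices and $E$ edges has an independent set of size at least $N^2/(N+2E)$. Lemma~\ref{lem:poly} bounds the size of every independent set by $D$, so
\begin{equation}\label{eq:pairs}
    P(X)\ge|X|^2/D .
\end{equation}
This also holds for the empty set.

Now put $X_\xi=\Lambda\cap(K+\xi)$, and let $\xi$ range over a fundamental domain $\mathcal F$ of $\Lambda$. Unfolding the sums over $\Lambda$ gives
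\[
    \int_{\mathcal F}|X_\xi|\,d\xi=\vol(K),
    \qquad
    \int_{\mathcal F}P(X_\xi)\,d\xi
    =\sum_{\substack{v\in\Lambda\\ q\mid s(v)}}\vol\bigl(K\cap(K+v)\bigr).
\]
Since $\vol(\mathcal F)=\delta$, the Cauchy--Schwarz inequality yields $\int_{\mathcal F}|X_\xi|^2\,d\xi\ge\vol(K)^2/\delta$. Integrating~\eqref{eq:pairs} completes the proof.
\end{proof}

To pass from the congruence to an equation, note that for $v=(x,y)\in\Lambda$,
\begin{equation}\label{eq:lift}
    q\mid s(v),\quad|x|^2<2q,\quad|y|^2<2q
    \qquad\Longrightarrow\qquad
    s(v)=0,\quad\Delta(v)<2q,
\end{equation}
because the two length conditions give $-q<s(v)<q$. Accordingly, define
\[
    r_0=\sqrt{q/2},\qquad K_0=B_{c_L}(r_0)\times B_{c_R}(r_0),\qquad V=\vol(K_0).
\]

\begin{corollary}\label{cor:count}
The number of $v\in\Lambda$ with $s(v)=0$ and $\Delta(v)<2q$, including $v=0$, is at least $V/(\delta D)$. In particular, if $V>\delta D$, then $\Dsc(\Lambda)<2q$.
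\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:average} to $K_0$. If $K_0$ meets $K_0+(x,y)$, then $|x|^2$ and $|y|^2$ are both less than $4r_0^2=2q$. By~\eqref{eq:lift}, every nonzero term of the sum comes from one of the vectors being counted. Each term is at most $V$.
\end{proof}

\section{Narain CFT for arbitrary \texorpdfstring{$c$}{c}}\label{sec:all}

We return to Narain lattices, for which $c_L=c_R=c$ and $\delta=1$. Then
\[
    V=\frac{(\pi q/2)^c}{\Gamma(c/2+1)^2},
    \qquad
    D=\binom{2c+q}{q-1}.
\]
To compare these quantities, put $d=q/c$ and define, with natural logarithms,
\[
    h(d)=2\log\Bigl(1+\frac d2\Bigr)+d\log\Bigl(1+\frac2d\Bigr),
    \qquad
    \phi(d)=\log(\pi ed)-h(d).
\]

\begin{lemma}\label{lem:stirling}
If $q\le c$, then
\[
    D\le e^{ch(d)},
    \qquad
    \frac VD>\frac{4\,e^{c\phi(d)}}{\sqrt{\pi c\,d(2+d)}}.
\]
\end{lemma}

\begin{proof}
We have
\[
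    D=\frac q{2c+1}\binom{2c+q}{q},
    \qquad
    e^{ch(d)}=\frac{(2c+q)^{2c+q}}{(2c)^{2c}q^q}.
\]
Keeping one term in the binomial expansion of $(2c+q)^{2c+q}$ gives $\binom{2c+q}q\le e^{ch(d)}$, and the first inequality follows.

For the second, we use Stirling's formula $\Gamma(t+1)=\sqrt{2\pi t}\,(t/e)^te^{\theta(t)}$, where $\theta$ is decreasing and $0<\theta(t)<1/(12t)$ for $t>0$. It gives
\[
    V>\frac{(\pi ed)^c}{\pi c}\,e^{-1/(3c)},
    \qquad
    \binom{2c+q}{q}<\sqrt{\frac{2+d}{4\pi cd}}\;e^{ch(d)}.
\]
Also $\log\bigl(1+\frac1{2c}\bigr)\ge\frac1{2c+1}\ge\frac1{3c}$, so $q/(2c+1)\le(d/2)e^{-1/(3c)}$. Hence
\[
    D<\frac14\sqrt{\frac{d(2+d)}{\pi c}}\;e^{ch(d)}\,e^{-1/(3c)},
\]
and it remains to divide the two estimates.
\end{proof}

\begin{lemma}\label{lem:phi}
For $2/7\le d\le1$, we have $\phi(d)>d(2+d)/25$ and $\phi(d)>0.03$.
\end{lemma}

\begin{proof}
Differentiation gives
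\[
    \phi'(d)=\frac1d-\log\Bigl(1+\frac2d\Bigr),
    \qquad
    \phi''(d)=\frac{d-2}{d^2(d+2)}.
\]
Thus both $\phi(d)$ and $\phi(d)-d(2+d)/25$ are concave on $[2/7,1]$, and it suffices to check the endpoints. There we have
\[
    \phi\Bigl(\frac27\Bigr)=\log\frac{2\pi e}7-2\log\frac87-\frac27\log8=0.0307\ldots,
    \qquad
    \phi(1)=\log\frac{4\pi e}{27}=0.235\ldots,
\]
while $d(2+d)/25$ equals $32/1225=0.0261\ldots$ and $0.12$, respectively.
\end{proof}

These estimates are enough for the bound at every central charge.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose that $2c/7\le q\le c$. The inequality $e^t\ge et$ gives $e^{2c\phi(d)}\ge2ec\,\phi(d)$. By Lemmas~\ref{lem:stirling} and~\ref{lem:phi},
\[
    \Bigl(\frac VD\Bigr)^2>\frac{16\,e^{2c\phi(d)}}{\pi c\,d(2+d)}
    \ge\frac{32e\,\phi(d)}{\pi d(2+d)}>\frac{32e}{25\pi}>1 .
\]
Corollary~\ref{cor:count} now gives $\Dsc(\Lambda)<2q$.

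To obtain $\Dsc(\Lambda)<c$ for $c\ge4$, we need a prime power $q$ with $2c/7\le q\le c/2$, that is, with $c\in[2q,7q/2]$. The intervals for $q=2,3,5,8,13,19,29$ cover $4\le c\le101$. For $c>101$, we use Nagura's theorem~\cite{Nagura} that there is a prime between $m$ and $6m/5$ for every integer $m\ge25$. Taking $m=\lceil2c/7\rceil$ gives a suitable prime, since $6m/5<12c/35+6/5<c/2$.

For $c=1,2,3$, the known bounds on $\Delta_1$ are $1/2$, $2/3$, and $3/4$~\cite{ACHT,ChuJung}. They are less than one, so $\Dsc=\Delta_1<c$ in these cases too.
\end{proof}

The same argument bounds the number of light scalars from below, uniformly on the moduli space.

\begin{corollary}\label{cor:many}
For $c\ge4$, every Narain CFT has more than $c^{-1/2}e^{0.03c}-1$ nonvacuum scalar primaries with $\Delta<c$.
\end{corollary}

\begin{proof}
Choose a prime power $q$ with $2c/7\le q\le c/2$, as above. Then $\phi(d)>0.03$ and $\sqrt{\pi d(2+d)}<4$. Apply Lemma~\ref{lem:stirling} and Corollary~\ref{cor:count}.
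\end{proof}

\section{Narain CFT for large \texorpdfstring{$c$}{c}}\label{sec:large}

The first zero of $\phi$ is near $d=0.265$, so Corollary~\ref{cor:count} alone gives about $0.53\,c$ at large central charge. To go further we apply Lemma~\ref{lem:average} to a region larger than $K_0$. The sum then contains terms to which~\eqref{eq:lift} does not apply, and we need an upper bound on their number.

We use the following covering theorem of Rogers~\cite{Rogers}. There is an absolute constant $C$ such that, for $c\ge9$ and $1<R<c$, a closed ball of radius $R$ in $\R^c$ can be covered by at most $Cc^{5/2}R^c$ closed unit balls.

\begin{lemma}\label{lem:cover}
Let $c\ge9$, and let $\Lambda\subset\R^{c,c}$ be a Narain lattice with $\Dsc(\Lambda)\ge2q$. For $1\le a,b\le5$,
\[
    \#\bigl\{(x,y)\in\Lambda:\ |x|^2\le ar_0^2,\ |y|^2\le br_0^2\bigr\}
    \le16C^2c^5\,D\,(ab)^{c/2}.
\]
\end{lemma}

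\begin{proof}
Let $u,v$ be distinct lattice points in a translate of $K_0$. If $q\mid s(u-v)$, then~\eqref{eq:lift} makes $u-v$ a nonzero scalar with $\Delta<2q$, contrary to the hypothesis. By Lemma~\ref{lem:poly}, every translate of $K_0$ therefore contains at most $D$ lattice points.

Cover the ball $|x|^2\le ar_0^2$ by closed balls of radius $(1-1/c)r_0$. Since $(1-1/c)^{-c}\le4$, Rogers' theorem shows that $4Cc^{5/2}a^{c/2}$ balls suffice. Cover the ball $|y|^2\le br_0^2$ in the same way. The product of a ball from the first covering and a ball from the second lies in a translate of $K_0$, and the bound follows.
\end{proof}

We can now prove the asymptotic bound.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $q$ be the largest prime not exceeding $0.24\,c$. By the prime number theorem, $d=q/c\to0.24$ as $c\to\infty$. Suppose that a Narain lattice $\Lambda\subset\R^{c,c}$ has $\Dsc(\Lambda)\ge2q$. We derive an inequality that involves only $c$ and fails when $c$ is large.

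Put
\[
    \lambda=\frac{21}{20},\qquad r^2=\lambda r_0^2,\qquad K=B_c(r)\times B_c(r),
\]
so that $\vol(K)=\lambda^cV$. If $|z|<r$ and $|z-x|<r$, then the parallelogram law gives $|z-x/2|^2<r^2-|x|^2/4$. Hence, for $v=(x,y)$,
\[
    \vol\bigl(K\cap(K+v)\bigr)\le\vol(K)\,w(x)w(y),
    \qquad
    w(x)=\max\Bigl\{0,\,1-\frac{|x|^2}{4r^2}\Bigr\}^{c/2}.
\]
By~\eqref{eq:lift} and our assumption, every nonzero $v\in\Lambda$ with $q\mid s(v)$ has $|x|^2\ge2q$ or $|y|^2\ge2q$. Lemma~\ref{lem:average} therefore gives
\begin{equation}\label{eq:split}
    \lambda^c\,\frac VD\le1+\Sigma_L+\Sigma_R,
\end{equation}
where $\Sigma_L$ is the sum of $w(x)w(y)$ over the lattice vectors with $|x|^2\ge2q$, and $\Sigma_R$ is the same sum over those with $|y|^2\ge2q$.

A vector that contributes to $\Sigma_L$ satisfies
\[
    4r_0^2\le|x|^2<4\lambda r_0^2,\qquad|y|^2<4r^2 ,
\]
and in particular $w(x)\le(1-1/\lambda)^{c/2}$. Divide these vectors into $c$ classes, where the $j$-th class is defined by
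\[
    \frac{j-1}c\le\frac{|y|^2}{4r^2}<\frac jc
    \qquad(1\le j\le c).
\]
On this class $w(y)\le\bigl(1-\frac{j-1}c\bigr)^{c/2}$, and Lemma~\ref{lem:cover} applies with $a=4\lambda$ and $b=b_j=\max\{1,4\lambda j/c\}$. The arithmetic--geometric mean inequality gives $4\frac jc\bigl(1-\frac{j-1}c\bigr)\le\bigl(1+\frac1c\bigr)^2$. Since $\lambda>1$, it follows that
\[
    b_j\Bigl(1-\frac{j-1}c\Bigr)\le\lambda\Bigl(1+\frac1c\Bigr)^2
\]
for every $j$. Summing over the classes, we obtain
\begin{align*}
    \Sigma_L
    &\le16C^2c^6\,D\,\Bigl[4\lambda\cdot\Bigl(1-\frac1\lambda\Bigr)\cdot\lambda\Bigl(1+\frac1c\Bigr)^2\Bigr]^{c/2}\\
    &\le16eC^2c^6\,D\,\bigl(4\lambda(\lambda-1)\bigr)^{c/2}.
\end{align*}
Exchanging $x$ and $y$ gives the same bound for $\Sigma_R$.

Now $4\lambda(\lambda-1)=0.21$. Substituting Lemma~\ref{lem:stirling} into~\eqref{eq:split} yields
\begin{equation}\label{eq:final}
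    \frac{4\,e^{c(\phi(d)+\log\lambda)}}{\sqrt{\pi c\,d(2+d)}}
    \le1+32eC^2c^6\,e^{c\left(h(d)+\frac12\log0.21\right)}.
\end{equation}
At the limiting value $d=0.24$, we have
\begin{gather*}
    h(0.24)=2\log\frac{28}{25}+\frac6{25}\log\frac{28}3=0.7627\ldots,
    \qquad
    \log(0.24\,\pi e)=0.7176\ldots,\\
    \log\lambda=0.0487\ldots,
    \qquad
    \tfrac12\log0.21=-0.7803\ldots.
\end{gather*}
Thus, for all sufficiently large $c$,
\[
    \phi(d)+\log\lambda>0.003,
    \qquad
    h(d)+\tfrac12\log0.21<-0.017 .
\]
The left-hand side of~\eqref{eq:final} tends to infinity, and the right-hand side tends to one. Hence, for large $c$, every Narain lattice has $\Dsc(\Lambda)<2q\le0.48\,c$.

The lower bound follows from $S(c)\ge M(c)\ge c/(2\pi e)+o(c)$~\cite{ACHT}.
\end{proof}

Since $0.48\cdot2\pi e<8.2$, prescribing the spin to be zero changes the largest possible gap by only a bounded factor.

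\begin{corollary}\label{cor:ratio}
For all sufficiently large $c$, we have $M(c)\le S(c)<8.2\,M(c)$.
\end{corollary}

\section{Comparison with Euclidean lattice bounds}\label{sec:comparison}

The bound~\eqref{eq:mehra} finds a scalar inside one maximal isotropic sublattice, treated as a Euclidean lattice of rank $c$. Corollary~\ref{cor:count} uses the whole lattice. We record what this changes, both in the size of the bound and in its scope.

\subsection{The Berg\'e--Martinet bound}

No improvement in our knowledge of $\gamma_c'$ can make~\eqref{eq:mehra} linear. By the Conway--Thompson theorem~\cite[Chapter~II, Section~9]{MH}, there are self-dual Euclidean lattices of rank $c$ with squared minimum at least $(1+o(1))c/(2\pi e)$. Therefore
\[
    \tfrac12(\gamma_c')^2\ge(1+o(1))\frac{c^2}{8\pi^2e^2}.
\]
Together with Theorem~\ref{thm:all}, this shows that~\eqref{eq:mehra}, which is an equality for $c\le8$, is strict for all but finitely many $c$.

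For a comparison at finite $c$, we can bound $\gamma'_c$ by the Hermite constant $\gamma_c$ and use Blichfeldt's inequality $\gamma_c\le\frac2\pi\Gamma(2+c/2)^{2/c}$~\cite{Blichfeldt}. Then~\eqref{eq:mehra} gives
\begin{equation}\label{eq:blichfeldt}
    S(c)\le\frac2{\pi^2}\,\Gamma\Bigl(2+\frac c2\Bigr)^{4/c}.
\end{equation}
Table~\ref{tab:comparison} lists this bound and that of Theorem~\ref{thm:all}. Sharper packing bounds lower the second column and move the crossover to somewhat larger $c$, but they cannot change its quadratic growth.

\begin{table}[ht]
    \centering
    \begin{tabular}{c|c|c|c}
        $c$ & bound~\eqref{eq:blichfeldt} & $q$ & Theorem~\ref{thm:all} \\ \hline
        $28$  & $11$   & $8$   & $16$ \\
        $56$  & $33$   & $16$  & $32$ \\
        $112$ & $110$  & $32$  & $64$ \\
        $224$ & $397$  & $64$  & $128$ \\
        $448$ & $1492$ & $128$ & $256$
    \end{tabular}
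    \caption{Upper bounds on $S(c)$. The second column is rounded to the nearest integer.}
    \label{tab:comparison}
\end{table}

\subsection{Unequal central charges}

Section~\ref{sec:mod} does not require an isotropic sublattice of half the rank. It therefore gives a linear bound in other signatures, and for lattices that are not self-dual.

\begin{theorem}\label{thm:unequal}
Let $1/4\le c_L/c_R\le4$, and put $c=(c_L+c_R)/2$. If $c$ is sufficiently large, then every full-rank even lattice $\Lambda\subset\R^{c_L,c_R}$ of covolume $\delta\le e^{c/200}$ satisfies $\Dsc(\Lambda)<c$.
\end{theorem}

\begin{proof}
Let $q$ be the largest prime not exceeding $c/2$, so that $d=q/c\to1/2$. Put $t=c_L/(2c)\in[1/5,4/5]$ and $H(t)=-t\log t-(1-t)\log(1-t)$. Stirling's formula gives $\log\vol B_m(r_0)=\frac m2\log(\pi eq/m)+O(\log m)$, and hence
\[
    \frac1c\log V=\log(\pi ed)+H(t)-\log2+o(1),
\]
uniformly in $t$. The proof of $D\le e^{ch(d)}$ in Lemma~\ref{lem:stirling} needs only that $2c$ is an integer. Since $H(t)\ge H(1/5)$, we get
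\[
    \frac1c\log\frac V{\delta D}\ge\phi\Bigl(\frac12\Bigr)+H\Bigl(\frac15\Bigr)-\log2-\frac1{200}+o(1).
\]
Here $\phi(1/2)=0.2005\ldots$, $H(1/5)=0.5004\ldots$, and $\log2=0.6931\ldots$, so the right-hand side exceeds $0.002$ for large $c$. Corollary~\ref{cor:count} gives $\Dsc(\Lambda)<2q\le c$.
\end{proof}

Theorem~\ref{thm:unequal} applies in particular to the even self-dual lattices with $c_L-c_R=16$ and large rank. It also applies to odd self-dual lattices, because their even sublattices have covolume two. In all of these families, as for the Narain lattices of Theorems~\ref{thm:all} and~\ref{thm:large}, the scalar gap grows at most linearly with the central charge.

\end{document}
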